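\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tU}{\widetilde{\mathcal{U}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\curlop}{\nabla\times}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Sc}{S_{\mathrm{curl}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
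\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Ground states of semilinear Maxwell equations in $\R^3$:\\ optimal conditions on a vanishing permittivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$\curlop(\curlop E)+V(x)E=\partial_EF(x,E)\quad\text{in }\R^3,$$
where $V\le0$ is any function in $L^{3/2}(\R^3)$ and $F$ is periodic in $x$ with double-power growth in $E$. We give a necessary and sufficient condition on $V$ for the existence of a ground state on the Nehari--Pankov manifold. It shows that the optimal bound on the $L^{3/2}$-norm of $V$ is the Sobolev constant of the curl operator. A least energy solution exists without any bound on the size of $V$, provided that $V$ is nonresonant and $|x|^6|V(x)|\to\infty$ as $|x|\to\infty$. The exponent $6$ is optimal: for every faster power decay we construct a medium with infinitely many solutions, none of which has least energy.
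\end{abstract}

\section*{Introduction}
\setcounter{section}{1}

Consider a medium without charges and currents, with constant permeability $\mu>0$, linear permittivity $\eps(x)\ge0$ and a nonlinear polarization. For an electric field of the form $E(x)\cos(\omega t)$ the Maxwell system reduces to
\begin{equation}\label{eq}
\curlop(\curlop E)+V(x)E=f(x,E)\qquad\text{in }\R^3,
\end{equation}
where $V=-\mu\omega^2\eps$ and $f=\partial_EF$ describes the polarization. The standard example is $f(x,E)=\Gamma(x)\min\{|E|^{p-2},|E|^{q-2}\}E$ with $2<p<6<q$ and a periodic weight $\Gamma$. For $p=4$ this is the Kerr law at high intensities. Weak solutions are the critical points of
$$\E(E)=\frac12\int_{\R^3}|\curlop E|^2+V(x)|E|^2\,dx-\int_{\R^3}F(x,E)\,dx.$$

The variational study of \eqref{eq} goes back to Benci and Fortunato \cite{BF}, and cylindrically symmetric solutions were found in \cite{ABDF,DS,BDPR}. The first result without symmetry is due to Mederski \cite[Theorem 2.1]{Med}. He obtained a nontrivial solution if
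\begin{equation}\label{oldV}
V\le0,\qquad V\in L^{\frac p{p-2}}(\R^3)\cap L^{\frac q{q-2}}(\R^3),\qquad |V|_{3/2}<S,
\end{equation}
where $S$ is the Sobolev constant, and a ground state if in addition $V<0$ a.e.\ or $V=0$. Mederski, Schino and Szulkin \cite{MSS} weakened the monotonicity assumptions and allowed Orlicz growth for $V=0$. Mederski and Schino \cite{MS} did the same for $V<0$, keeping the bound $|V|_{3/2}<S$ and an additional integrability condition. Constant negative potentials lead to a problem of Helmholtz type, for which we refer to Mandel \cite{Man}.

The bound in \eqref{oldV} confines the theory to low frequencies. One would like to know the best possible bound, and whether a solution of least energy exists for every nonpositive $V\in L^{3/2}(\R^3)$. We answer both questions. The conclusion of \cite{Med} on ground states holds if and only if a compact operator of Birman--Schwinger type has norm less than $1$, and the best bound is the constant $\Sc>S$ of Mederski and Szulkin \cite{MSz} (Theorem \ref{Th1}). Beyond this threshold the decay of $V$ matters. Least energy solutions exist at all frequencies outside a discrete set if $V$ decays more slowly than $|x|^{-6}$ (Theorem \ref{Th2}), and they may fail to exist for any faster power decay (Theorem \ref{Th3}).

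The closest relative of Theorem \ref{Th2} is a result of \'Ev\'equoz and Weth \cite[Theorem 1.2]{EW} on indefinite scalar field equations with positive mass, where the relevant rates are exponential. As they do, we compare the energy with that of a distant ground state of the limit problem. In our case the magnetic field of a ground state located at $y$ is of size at most $|y|^{-3}$ near the origin, on average. The finitely many negative modes of the linear problem can therefore raise the energy by $O(|y|^{-6})$, while the potential near $y$ lowers it by a multiple of $|V(y)|$. The main difficulty is that $E$ has a gradient part, which solves a degenerate quasilinear equation with measurable coefficients.

We use the minimization over gradient fields from \cite{BF,BM,Med,MSS} and the generalized Nehari manifold of \cite{Pan,SW}. An explicit descent inequality shows that every minimizing sequence on this manifold is a Palais--Smale sequence, and Minty's monotonicity argument replaces strict convexity.

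Section 2 contains the assumptions and the results. In Section 3 we reduce $\E$ to divergence-free fields. Sections 4 and 5 deal with the Nehari--Pankov manifold and its minimizing sequences, and Section 6 with decay estimates. Theorems \ref{Th1} and \ref{Th2} are proved in Section 7, and Theorem \ref{Th3} in Section 8.

\section{Main results}

We write $|\cdot|_s$ for the $L^s$-norm. Integrals without a domain are over $\R^3$. Our standing assumptions are the following.
\begin{itemize}
\item[(V)] $V\in L^{3/2}(\R^3)$ and $V\le0$ a.e.
\item[(F1)] $F:\R^3\times\R^3\to\R$ is measurable and $\Z^3$-periodic in $x$ and of class $C^1$ in $u$, and $f=\partial_uF$.
\item[(F2)] For some $2<p<6<q$ and $c_1,c_2>0$,
$$F(x,u)\ge c_1\min\{|u|^p,|u|^q\},\qquad |f(x,u)|\le c_2\min\{|u|^{p-1},|u|^{q-1}\}.$$
\item[(F3)] $f(x,u)\cdot u\ge2F(x,u)$ for all $x,u$.
\item[(F4)] If $f(x,u)\cdot v=f(x,v)\cdot u>0$, then
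$$F(x,u)-F(x,v)\le\frac{(f(x,u)\cdot u)^2-(f(x,u)\cdot v)^2}{2f(x,u)\cdot u}.$$
\end{itemize}
Conditions (F3) and (F4) are taken from \cite{MSS}. In \cite{Med} they are imposed in a strict form, together with a convexity hypothesis. All nonlinearities of \cite{Med} are thus admissible.

Let $L^{p,q}=L^p(\R^3,\R^3)+L^q(\R^3,\R^3)$, with norm $|E|_{p,q}=\inf\{|E_1|_p+|E_2|_q:E=E_1+E_2\}$. We consider $\E$ on the completion $X$ of $C_0^\infty(\R^3,\R^3)$ in the norm
$$|\curlop E|_2+|E|_{p,q}+\big||V|^{1/2}E\big|_2.$$
Under the integrability condition in \eqref{oldV} the last term is redundant, and $X$ is the space $\D(\mathrm{curl},p,q)$ of \cite{Med}. A \emph{solution} is a critical point of $\E$ in $X$. A \emph{least energy solution} is a nontrivial solution that minimizes $\E$ among all nontrivial solutions. As in \cite{Med}, a \emph{ground state} is a solution $E\in\cM$ with $\E(E)=\inf_\cM\E>0$, where
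$$\cM=\{E\in X\setminus\{0\}:\ \E'(E)E=0,\ \E'(E)\nabla\vp=0\text{ for all }\vp\in C_0^\infty(\R^3)\}.$$
Every ground state is a least energy solution.

Let $\D=\D^{1,2}(\R^3,\R^3)$, with norm $\|u\|=|\nabla u|_2$ and inner product $\la\cdot,\cdot\ra$, and let $\U=\{u\in\D:\dv u=0\}$. On $\U$ we have $\|u\|=|\curlop u|_2$. The formula
$$\la Ku,u\ra=Q(u):=\inf_{\vp\in C_0^\infty(\R^3)}\int|V||u+\nabla\vp|^2\,dx$$
defines a compact self-adjoint operator $K\ge0$ on $\U$, see Section 3. We put $\kappa(V)=\|K\|$, and we call $V$ \emph{nonresonant} if $1$ is not an eigenvalue of $K$. Finally, $\Sc$ is the largest constant such that
$$|\curlop u|_2^2\ge\Sc\inf_{\vp\in C_0^\infty(\R^3)}|u+\nabla\vp|_6^2\qquad\text{for }u\in\U.$$
By \cite[Theorem 1.2]{MSz}, $\Sc>S$, and the equation $\curlop(\curlop E)=|E|^4E$ has a solution with $|\curlop E|_2^2=|E|_6^6=\Sc^{3/2}$.

\begin{Th}\label{Th1}
Assume (V) and (F1)--(F4).
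\begin{itemize}
\item[(a)] Equation \eqref{eq} has a ground state if and only if $\kappa(V)<1$.
\item[(b)] A ground state exists whenever $|V|_{3/2}<\Sc$. There is $V$ with $|V|_{3/2}=\Sc$ for which no ground state exists, whatever $F$ is.
\item[(c)] The potentials for which a ground state exists form an open and dense subset of $\{V\in L^{3/2}(\R^3):V\le0\}$.
\end{itemize}
\end{Th}

If $\kappa(V)\ge1$, we shall see that $\inf_\cM\E=0$. The right objects to look for are then least energy solutions.

\begin{Th}\label{Th2}
Assume (V) and (F1)--(F4). If $V$ is nonresonant and
$$|x|^6|V(x)|\to\infty\quad\text{as }|x|\to\infty,$$
then \eqref{eq} has a least energy solution, and its energy is positive.
\end{Th}

For $V=-\mu\omega^2\eps$ the operator $K$ is proportional to $\omega^2$. Hence nonresonance excludes only finitely many frequencies in each bounded interval. The next result shows that the exponent $6$ cannot be increased.

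\begin{Th}\label{Th3}
Let $\sigma>6$ and let $a_1\ne0$ be a radial function with $0\le a_1(x)\le C(1+|x|)^{-\sigma}$. There are $\lambda,\ell>0$ and a nonlinearity $F$ satisfying (F1)--(F4) with $p=4$ such that $V(x)=-\lambda\ell^2a_1(\ell x)$ is nonresonant and \eqref{eq} has infinitely many solutions, but no least energy solution. Moreover, $F$ satisfies all the hypotheses of \cite{Med}.
\end{Th}

The exponent $q$ in this example is large and depends on $\sigma$. For general $F$, we leave open whether some nontrivial solution exists for the potentials not covered by Theorems \ref{Th1} and \ref{Th2}.

\section{Variational setting}

Put $a=-V$, $\psi(t)=\min\{t^{p-1},t^{q-1}\}$ and $\Phi(t)=t\psi(t)$. For $p\le s\le q$ and $\lambda\ge1$,
\begin{equation}\label{Phi}
\Phi(t)\le t^s,\qquad\psi(t)^{\frac s{s-1}}\le\Phi(t),\qquad\Phi(\lambda t)\le\lambda^q\Phi(t).
\end{equation}
Splitting a field at $|E|=1$ gives
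\begin{equation}\label{modular}
|E|_{p,q}\le\Big(\int\Phi(|E|)\Big)^{1/p}+\Big(\int\Phi(|E|)\Big)^{1/q}.
\end{equation}
Let $L^2_a$ be the $L^2$-space of vector fields for the measure $a\,dx$, with norm $|\cdot|_a$ and inner product $(\cdot,\cdot)_a$. The space $Y=L^{p,q}\cap L^2_a$ is reflexive, and $L^6$ embeds into it. The embedding $\D\to L^2_a$ is compact, by Rellich's theorem and approximation of $a$ in $L^{3/2}$. Let $\W$ be the closure of $\nabla C_0^\infty(\R^3)$ in $Y$. A subscript $0$, as in $\W_0$, refers to the case $V=0$.

\begin{Lem}\label{Helm}
(a) $X=\U\oplus\W$, and $|u|_{p,q}\le C|u+w|_{p,q}$ for $u\in\U$, $w\in\W$.\\
(b) $\W_0$ consists of all gradients that lie in $L^{p,q}$.\\
(c) If $\nabla\xi\in\W$ and $\chi\in C_0^\infty(\R^3)$, then $\nabla(\chi\xi)\in\W$.
\end{Lem}
\begin{proof}
The Helmholtz projection $\mathbb P$ is bounded on $L^s$ for $1<s<\infty$, and the range of $1-\mathbb P$ is the $L^s$-closure of $\nabla C_0^\infty$. So $\mathbb P$ is bounded on $L^{p,q}$, is the identity on $\U$ and vanishes on $\W$. For $E\in C_0^\infty$ we have $\mathbb PE\in\U$, $\|\mathbb PE\|=|\curlop E|_2$ and $E-\mathbb PE\in\W$. This gives (a) by density. If $w\in L^{p,q}$ is a gradient, then $\mathbb Pw$ is harmonic and hence zero, which gives (b). If $\nabla\vp_k\to\nabla\xi$ in $Y$, then after adding constants $\vp_k\to\xi$ in $L^6_{loc}$. Thus $\nabla(\chi\vp_k)\to\nabla(\chi\xi)$ in $Y$.
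\end{proof}

The next inequality is the non-strict form of one in \cite[Proposition 4.1]{Med}. For $t=1$ it says that $F(x,\cdot)$ is convex.

\begin{Lem}\label{point}
For $t\ge0$ and $u,v\in\R^3$,
$$F(x,v)\ge F(x,u)+tf(x,u)\cdot v-\frac{t^2+1}2f(x,u)\cdot u.$$
\end{Lem}
\begin{proof}
We omit $x$ and assume $u\ne0$. Let $d(s)$ be the right-hand side minus the left-hand side, with $(t,v)$ replaced by $(s,v+(s-t)u)$. By (F2), $d$ attains its maximum over $[0,\infty)$ at some $s$. Put $z=v+(s-t)u$, $A=f(u)\cdot u$ and $B=f(u)\cdot z$. If $sB\le0$, then $d(s)\le F(u)-A/2\le0$. Otherwise $d'(s)=0$ gives $f(z)\cdot u=B>0$, and (F4) yields $d(s)\le-(B-sA)^2/(2A)\le0$.
\end{proof}

Let $\Pi$ be the orthogonal projection of $L^2_a$ onto $(\nabla C_0^\infty)^\perp$, and let $T=\Pi|_\U:\U\to L^2_a$. Then $Q(u)=|Tu|_a^2$, so $K=T^*T$ is compact. We put $L=1-K$.

\begin{Lem}\label{approx}
For every $\eta>0$ there is $C_\eta$ such that each $z\in\U$ admits $\vp\in C_0^\infty(\R^3)$ with
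$$|z+\nabla\vp-\Pi z|_a\le\eta\|z\|,\qquad|z+\nabla\vp|_6\le C_\eta\|z\|.$$
In particular, $|z+\nabla\vp|_a^2\le Q(z)+\eta^2\|z\|^2$.
\end{Lem}
\begin{proof}
The set $\{\Pi z-z:\|z\|=1\}$ is precompact in the $L^2_a$-closure of $\nabla C_0^\infty$. It therefore has a finite $\eta$-net in $\nabla C_0^\infty$. The last claim follows by orthogonality.
\end{proof}

The functional $I(E)=\int F(x,E)\,dx+\frac12|E|_a^2$ is convex and coercive on $Y$, and it is of class $C^1$, see \cite{BPR}. For $u\in\U$ define
$$\Psi(u)=\min_{w\in\W}I(u+w),\qquad\J(u)=\frac12\|u\|^2-\Psi(u).$$
We call any minimizer $E=u+w$ a \emph{lift} of $u$. Lifts are characterized by $\dv(f(x,E)+aE)=0$. For a lift $E$ and $z\in\U$ we have $\Psi(u)+I'(E)z\le\Psi(u+z)\le I(E+z)$. So the convex functional $\Psi$ is Fr\'echet differentiable, with $\Psi'(u)=I'(E)|_\U$. Consequently, the nontrivial solutions of \eqref{eq} are exactly the lifts of the nonzero critical points of $\J$, and $\E(E)=\J(u)$.

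The definitions, \eqref{modular} and Lemma \ref{Helm}(a) give
\begin{equation}\label{lower}
\Psi\ge\Psi_0+\tfrac12Q,\qquad\Psi_0(u)\ge C^{-1}\min\{|u|_{p,q}^p,|u|_{p,q}^q\}.
\end{equation}
Lemma \ref{approx} gives $\Psi(u)\le\frac12Q(u)+\eta^2\|u\|^2+C_\eta\|u\|^6$. Hence
\begin{equation}\label{small}
\J(u)=\tfrac12\la Lu,u\ra+o(\|u\|^2)\qquad\text{as }u\to0.
\end{equation}

\section{Nehari--Pankov manifold}

Write $\U=\U^+\oplus\tU$ for the spectral decomposition with $L$ positive definite on $\U^+$ and $L\le0$ on $\tU$. The space $\tU$ has finite dimension. Let $u^+$ be the projection of $u$ onto $\U^+$, and set
$$\cN=\{u\in\U\setminus\tU:\ \J'(u)u=0,\ \J'(u)|_{\tU}=0\},\qquad c=\inf_\cN\J.$$
A critical point $u\ne0$ with lift $E$ satisfies $\|u\|^2=\int f(x,E)\cdot E+|E|_a^2>Q(u)$, so it lies in $\cN$. For $v\notin\tU$ put
$$\A(v)=\{tv+e:t\ge0,\ e\in\tU\},\qquad M(v)=\sup_{\A(v)}\J.$$

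Let $E,E'$ be lifts of $u,z\in\U$ and let $t\ge0$. By Lemma \ref{point},
$$I(E')\ge I(E)+tI'(E)E'-\frac{t^2+1}2I'(E)E+\frac12|E'-tE|_a^2.$$
Since $|E'-tE|_a^2\ge Q(z-tu)$, we obtain
\begin{equation}\label{star}
\J(z)\le\J(u)+t\J'(u)z-\frac{t^2+1}2\J'(u)u+\frac12\la L(z-tu),z-tu\ra.
\end{equation}

\begin{Prop}\label{Neh}
(a) If $u\in\cN$, then $\J(u)=M(u)$. For $v\notin\tU$ the supremum $M(v)$ is attained at a point of $\cN$. Moreover $c=\inf M>0$, and $\|u^+\|^2\ge2c$ on $\cN$.\\
(b) $\J$ is coercive on $\cN$.\\
(c) If $u\in\cN$, $g=\nabla\J(u)$ and $0<s\le1$, then $u-sg\notin\tU$ and
$$M(u-sg)\le\J(u)-\frac{cs\|g\|^2}{\|u\|^2+\|g\|^2}.$$
In particular, every minimizing sequence in $\cN$ is a bounded Palais--Smale sequence, and every minimizer is a critical point.
\end{Prop}
\begin{proof}
(a) The first claim follows from \eqref{star}. By \eqref{lower}, $\J(z)\le\frac12\|z^+\|^2$, and $\J\to-\infty$ at infinity in each finite-dimensional subspace. By \eqref{small}, $\J$ has a positive lower bound on a small sphere in $\U^+$, and this sphere meets every $\A(v)$. Thus $M(v)$ is attained at a point with $t>0$, which belongs to $\cN$. The remaining claims follow.

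(b) Let $u_n\in\cN$, $\|u_n\|\to\infty$ and $v_n=u_n/\|u_n\|$. Since $\J(u_n)>0$, \eqref{lower} gives $|v_n|_{p,q}\to0$. Hence $v_n\weakto0$ in $\U$ and $v_n\to0$ in $Y$. By (a), $\J(u_n)\ge\J(tv_n)\ge t^2/2-I(tv_n)\to t^2/2$ for every $t>0$.

(c) We may assume $g\ne0$. As $g$ is orthogonal to $u$ and to $\tU$, we have $u-sg\notin\tU$. Let $M(u-sg)$ be attained at $z=t(u-sg)+e$. By \eqref{star} and $L\le1$,
$$\J(z)\le\J(u)-t^2s\|g\|^2+\tfrac12t^2s^2\|g\|^2\le\J(u)-\tfrac12t^2s\|g\|^2.$$
It remains to use $2c\le\|z^+\|^2\le t^2(\|u\|^2+\|g\|^2)$.
\end{proof}

\section{Analysis of Palais--Smale sequences in $\cN$}

Let $h(x,E)=\frac12f(x,E)\cdot E-F(x,E)\ge0$. If $E$ is a lift of $u$ and $\J'(u)u=0$, then $\J(u)=\int h(x,E)$. The localization in the next proof follows \cite{MSS,MSz}.

\begin{Lem}\label{weak}
Let $(u_n)\subset\cN$ be bounded, with lifts $E_n$ and $\J'(u_n)\to0$. Let $y_n\in\Z^3$ and $u_n(\cdot+y_n)\weakto u$. If $y_n=0$ for all $n$, put $\J_\infty=\J$, and if $|y_n|\to\infty$, put $\J_\infty=\J_0$. In both cases $\J_\infty'(u)=0$ and, along a subsequence,
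$$\J_\infty(u)\le\lim_{r\to\infty}\liminf_{n\to\infty}\int_{B(y_n,r)}h(x,E_n)\,dx.$$
\end{Lem}
\begin{proof}
Translate $u_n$ and $E_n$ by $y_n$ and keep the notation. Then $a_n=a(\cdot+y_n)\to a_\infty$ in $L^{3/2}_{loc}$, where $a_\infty=a$ or $a_\infty=0$. Along a subsequence,
$$E_n\weakto E\text{ in }L^{p,q},\qquad f(x,E_n)\weakto\bar f\text{ in }(L^{p,q})^*,\qquad a_n^{1/2}E_n\weakto a_\infty^{1/2}E\text{ in }L^2.$$
Here $E-u$ belongs to $\W$ or $\W_0$ respectively, and $\curlop(\curlop u)=\bar f+a_\infty E$. Write $E_n=u_n+\nabla\xi_n$ and $E=u+\nabla\xi$. Since $p>2$, we may assume $\xi_n\to\xi$ in $L^6_{loc}$.

Let $\chi\in C_0^\infty(\R^3)$, $0\le\chi\le1$. Testing with $\nabla(\chi\xi_n)$, as Lemma \ref{Helm}(c) permits, we get
$$\int\chi\big(f(x,E_n)\cdot E_n+a_n|E_n|^2\big)=\int\big(f(x,E_n)+a_nE_n\big)\cdot(\chi u_n-\xi_n\nabla\chi).$$
The same identity holds for $\bar f,a_\infty,E,u,\xi$. The right-hand sides converge, because $\chi u_n-\xi_n\nabla\chi$ converges in $L^p$ and its product with $a_n^{1/2}$ converges in $L^2$. By weak lower semicontinuity of the quadratic term,
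$$\limsup\int\chi f(x,E_n)\cdot E_n\le\int\chi\bar f\cdot E.$$
As $f(x,\cdot)$ is monotone, $\int\chi(f(x,E_n)-f(x,E'))\cdot(E_n-E')\ge0$ for all $E'\in L^{p,q}$. The choice $E'=E$ shows that $\int\chi f(x,E_n)\cdot E_n\to\int\chi\bar f\cdot E$. In the limit we then have $\int\chi(\bar f-f(x,E'))\cdot(E-E')\ge0$. Taking $E'=E\pm tz$ and $t\to0$ gives $\bar f=f(x,E)$. So $E$ is a lift of $u$ and $\J_\infty'(u)=0$.

Finally, $F(x,E_n)\le F(x,E)+f(x,E_n)\cdot(E_n-E)$ implies $\limsup\int\chi F(x,E_n)\le\int\chi F(x,E)$. Hence $\int\chi h(x,E)\le\liminf\int\chi h(x,E_n)$, and we let $\chi\uparrow1$.
\end{proof}

Let $\cG_0$ be the set of critical points of $\J_0$ at the level $c_0$.

\begin{Prop}\label{comp}
(a) $\cG_0\ne\emptyset$. For $u_0\in\cG_0$ we have $\limsup M(u_0(\cdot-y))\le c_0$ as $|y|\to\infty$, $y\in\Z^3$. In particular, $c\le c_0$.\\
(b) Let $(u_n)\subset\cN$ and $\J(u_n)\to c$. Along a subsequence, either $u_n$ converges in $\U$ to a critical point of $\J$ at the level $c$, or $c=c_0$ and $u_n(\cdot+y_n)$ converges in $\U$ to a point of $\cG_0$ for some $y_n\in\Z^3$ with $|y_n|\to\infty$.
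\end{Prop}
\begin{proof}
We first prove (b) assuming $c\le c_0$. Call a bounded sequence $(z_n)\subset\U$ \emph{vanishing} if $z_n(\cdot+y_n)\weakto0$ for all $(y_n)\subset\Z^3$. Such a sequence tends to $0$ in $L^{p,q}$, by the version of Lions' lemma in \cite[Lemma 4.1]{DS}, and therefore in $Y$. It follows that
$$\la u_n,z_n\ra=\J'(u_n)z_n+I'(E_n)z_n\to0.$$
In particular $(u_n)$ is not vanishing. So $u_n(\cdot+y_n)\weakto u\ne0$ along a subsequence, with $y_n=0$ or $|y_n|\to\infty$. By Lemma \ref{weak}, $u$ is a critical point of $\J_\infty$ and $c\le\J_\infty(u)\le c$. If $|y_n|\to\infty$, this forces $c=c_0$.

Suppose that $z_n=u_n-u(\cdot-y_n)$ is not vanishing. Then $u_n(\cdot+y_n')$ has a nonzero weak limit point for some $y_n'$ with $|y_n'-y_n|\to\infty$. Lemma \ref{weak} and $h\ge0$ give $c\ge2c$, which is false. Hence $\la u_n,z_n\ra\to0$, that is $\|u_n\|\to\|u\|$, and the convergence is strong.

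The case $V=0$ now shows that $\cG_0\ne\emptyset$. For $u_0\in\cG_0$, \eqref{lower} and \eqref{star} for $\J_0$ give
\begin{equation}\label{compare}
\J(z)\le c_0+\tfrac12\|z-tu_0\|^2-\tfrac12Q(z)\qquad\text{for }z\in\U,\ t\ge0.
\end{equation}
Put $u_y=u_0(\cdot-y)\in\cG_0$. Since $u_y\weakto0$ and $\dim\tU<\infty$, for large $|y|$ we have $|tu_y+e|_{p,q}\ge C^{-1}(t+\|e\|)$ for all $t\ge0$, $e\in\tU$. By \eqref{lower}, $t$ and $e$ stay bounded at the maximum points of $\J$ on $\A(u_y)$. There \eqref{compare} yields $\J(tu_y+e)\le c_0-t\la Ku_y,e\ra=c_0+o(1)$. This proves (a), and with it (b).
\end{proof}

\begin{Lem}\label{crit}
Let $V$ be nonresonant. If $\la L^{-1}u_0,u_0\ra\ge\|u_0\|^2$ for some $u_0\in\cG_0$, then $c$ is a critical value of $\J$.
\end{Lem}
\begin{proof}
Let $v=L^{-1}u_0$. Then $\la Lv,v\ra>0$, so $v\notin\tU$. By \eqref{compare},
$$\J(tv+e)\le c_0+\tfrac12\la Le,e\ra-\tfrac12t^2\big(\la L^{-1}u_0,u_0\ra-\|u_0\|^2\big)\le c_0.$$
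If $c=c_0$, then $M(v)=c$ and Proposition \ref{Neh} applies. If $c<c_0$, we use Proposition \ref{comp}(b).
\end{proof}

\section{Decay estimates}

In this section $V=0$. Let $G(x)=(4\pi|x|)^{-1}$ and $\Om_r=(-r,r)^3$. The radii $r,r_0,\rho\ge4$ are powers of $2$.

For Section 8 we need estimates for approximate solutions, uniform in a family of nonlinearities. Let $0<\gamma\le1$, with $\gamma=1$ if $p\le3$. Let $Z$ be either empty or equal to $\ell\Z^3+[-1,1]^3$ with $\ell\ge8$. Suppose that
\begin{equation}\label{H}
\begin{gathered}
C_0^{-1}\Phi(\gamma|E|)\le F(x,E)\le C_0\Phi(|E|),\qquad|f|^{\frac65}+|f|^{\frac q{q-1}}\le C_0F,\\
F(x,E)\le C_0\Phi(\gamma|E|)\quad\text{for }x\notin Z.
\end{gathered}
\end{equation}
Any fixed $F$ satisfies \eqref{H} with $\gamma=1$ and $Z=\emptyset$.

Let $u\in\U$, $\|u\|\le C_0$, let $E=u+\nabla\xi$ be a lift, and let $j=f(x,E)$. Then $\dv j=0$ and $\nabla\Psi_0(u)=G*j$. Put $\delta=\|u-G*j\|$, $\beta=\frac45q-3>\frac95$, and
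$$e_1(r)=\int_{\R^3\setminus\Om_r}F(x,E)\,dx,\qquad e_2(r)=\int_{\R^3\setminus\Om_r}\Phi(|u|)\,dx.$$
The quantities $\delta,e_1,e_2$ are bounded in terms of $C_0$.

\begin{Lem}\label{decay}
There is $\eps_0=\eps_0(p,q,C_0)>0$ with the following property. If $e_1(r_0)\le\eps_0$, then for all $r$
$$e_1(r)+e_2(r)\le C_1(r^{-\beta}+\delta^6),$$
and there is a function $\xi_r$ vanishing outside $\Om_{2r}$ such that
$$\int F(x,u+\nabla\xi_r)\le\Psi_0(u)+C_1(r^{-\beta}+\delta^6),\qquad|\nabla\xi_r|_2^2\le C_1\gamma^{-2}r^3.$$
The constant $C_1$ depends only on $p,q,C_0,r_0$.
\end{Lem}
\begin{proof}
Constants denoted by $C$ do not depend on $r_0$.

\emph{Step 1. Oscillation of $\xi$.} By \eqref{H}, $|\gamma\nabla\xi|_{p,q}\le C$. We claim that the oscillation of $\gamma\xi$ on each unit ball is at most $C$. For $p>3$ this is Morrey's inequality. For $p\le3$ we use the local boundedness theorem \cite[Chapter 7]{Giu}: if $\xi$ locally minimizes $\int\mathcal F(x,\nabla\xi)$ on $B_2$, where $C^{-1}|z|^p-b\le\mathcal F(x,z)\le C|z|^p+b$ and $b\in L^s(B_2)$ with $s>3/p$, then $\osc_{B_1}\xi$ is bounded in terms of $|\nabla\xi|_{L^p(B_2)}$ and $|b|_{L^s(B_2)}$. We take $\mathcal F(x,z)=F(x,u(x)+z)$, $b=C(1+|u|^p)$ and $s=6/p$.

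Let $\osc(r)$ be the essential oscillation of $\gamma\xi$ on $\Om_r$, and let $\vartheta=(\xi-\sup_{\Om_r}\xi)_+$. By Lemma \ref{Helm}(b) we may compare $E$ with $E-\nabla\vartheta$. This gives
$$\int_{\{\vartheta>0\}}F(x,E)\le\int_{\{\vartheta>0\}}F(x,u)\le Ce_2(r),$$
so $|\gamma\nabla\vartheta|_{p,q}\le Ce_2(r)^{1/q}$. The mean $\bar\vartheta(x)$ of $\gamma\vartheta$ over $B(x,1)$ satisfies $|\nabla\bar\vartheta|_q\le Ce_2(r)^{1/q}$, $\bar\vartheta(0)=0$ and $\gamma\vartheta\le\bar\vartheta+C$. We apply Morrey's inequality to $\bar\vartheta$, and argue in the same way for the infimum of $\xi$. The result is
\begin{equation}\label{d1}
\osc(2r)\le\osc(r)+C+Cr^{1-3/q}e_2(r)^{1/q}.
\end{equation}

\emph{Step 2. Cutting off $\xi$.} At least a quarter of $[r,2r]$ has distance more than $1$ from $\ell\Z$. So there is a Lipschitz function $\eta$ of $\max_i|x_i|$, with values in $[0,1]$, such that $\eta=0$ on $\Om_r$, $\eta=1$ outside $\Om_{2r}$, $|\nabla\eta|\le C/r$, and $\nabla\eta=0$ a.e.\ on $Z$. Normalize $\xi$ to have mean zero on $\Om_1$, and put $\xi_r=(1-\eta^q)\xi$. Since $\osc(2r)\le Cr$, the bound on $|\nabla\xi_r|_2$ holds. Where $\eta>0$,
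$$u+\nabla\xi_r=(1-\eta^q)E+\eta^q\big(u-q\eta^{-1}\xi\nabla\eta\big).$$
Convexity, \eqref{H} and the inequality $\eta^q\Phi(t/\eta)\le\Phi(t)\le t^q$ give
\begin{equation}\label{d2}
\Big(\int F(x,u+\nabla\xi_r)-\Psi_0(u)\Big)+e_1(2r)\le Ce_2(r)+Cr^{3-q}\osc(2r)^q.
\end{equation}
The term in parentheses is nonnegative.

\emph{Step 3. The tail of $u$.} Split $j$ into its parts inside and outside $\Om_{r/2}$. Outside $\Om_r$, the Newton potential of the first part is at most $C|x|^{-1}\int_{\Om_r}|j|$. The potential of the second part has $L^6$-norm at most $Ce_1(r/2)^{5/6}$. By \eqref{Phi},
\begin{equation}\label{d3}
e_2(r)\le Cr^{3-q}\Big(\int_{\Om_r}|j|\Big)^q+Ce_1(r/2)^5+C\delta^6.
\end{equation}
Moreover, H\"older's inequality gives
\begin{equation}\label{d4}
\int_{\Om_{2\rho}\setminus\Om_\rho}|j|\le C\rho^{3/q}e_1(\rho)^{1-1/q}.
\end{equation}

\emph{Step 4. Iteration.} For $r\ge r_0$ put
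$$\hat e_i(r)=r^{1-3/q}e_i(r)^{1/q},\qquad w(r)=r^{1/5}+r^{1-3/q}\delta^{6/q},\qquad A(r)=\max_{r_0\le\rho\le r}\frac{\hat e_1(\rho)}{w(\rho)}.$$
Note that $\sum_{\rho\le r}w(\rho)\le Cw(r)$. Let $\eps_0\le1$. Since $q>6$, for $\rho\ge r_0$ both $\rho^{3/q}e_1(\rho)^{1-1/q}$ and $\rho^{1-3/q}e_1(\rho)^{5/q}$ are at most $\eps_0^{4/q}\hat e_1(\rho)$. Using \eqref{d4}, \eqref{d3}, \eqref{d1} and \eqref{d2} in this order, we find that each of
$$\int_{\Om_r}|j|,\qquad\hat e_2(r),\qquad\osc(2r),\qquad\hat e_1(2r)$$
is at most $\big(C_1+C\eps_0^{4/q}A(r)\big)w(r)$. Choose $\eps_0$ with $C\eps_0^{4/q}\le\frac12$. Then $A(2r)\le\max\{A(r),C_1+\frac12A(r)\}$, so $A$ is bounded. As $r^{3-q}w(r)^q\le C(r^{-\beta}+\delta^6)$, these bounds and \eqref{d2} prove the lemma.
\end{proof}

Fix an even function $\chi\in C_0^\infty(\Om_2)$ with $0\le\chi\le1$ and $\chi=1$ on $\Om_1$. Put $\chi_\rho=\chi(\cdot/\rho)$ and
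$$j^1=\chi_\rho\Big(j-\frac{\int\chi_\rho j}{\int\chi_\rho}\Big),\qquad v^1=G*j^1,\qquad v^2=G*j-v^1,\qquad D=1+\rho^2\delta^5.$$

\begin{Lem}\label{split}
Under the assumptions of Lemma \ref{decay}, for $r\le\rho$,
\begin{equation}\label{moment}
\int_{\Om_{2\rho}\setminus\Om_r}|x||j|\le C_1\big(r^{-4(q-6)/5}+\rho^2\delta^5\big).
\end{equation}
Moreover $\|v^2\|\le C_1(\rho^{-\beta}+\delta^6)^{5/6}$, and
$$|v^1(x)|+|x||\nabla v^1(x)|\le C_1D|x|^{-2}\qquad\text{for }|x|\ge8\rho.$$
\end{Lem}
\begin{proof}
We obtain \eqref{moment} by inserting Lemma \ref{decay} into \eqref{d4} and summing. Since $\dv j=0$, we have $\int\chi_\rho j=-\int(\nabla\chi_\rho\cdot j)\,x$. Hence
$$\Big|\int\chi_\rho j\Big|\le C\int_{\Om_{2\rho}\setminus\Om_\rho}|j|\le C\rho^{1/2}e_1(\rho)^{5/6}.$$
It follows that $\|v^2\|\le C|j-j^1|_{6/5}\le Ce_1(\rho)^{5/6}$ and $\int|x||j^1|\le C_1D$. As $\int j^1=0$ and $j^1$ is supported in $B_{4\rho}$, the mean value theorem gives the bound on $v^1$.
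\end{proof}

For $u_0\in\cG_0$ we have $\delta=0$, and $e_1(r_0)\le\eps_0$ for large $r_0$. Since $\frac53\beta>3$, Lemma \ref{split} with $\rho$ comparable to $R$ gives
\begin{equation}\label{dipole}
\int_{|x|>R}|\nabla u_0|^2\,dx\le CR^{-3}.
\end{equation}

\section{Proofs of Theorem \ref{Th1} and Theorem \ref{Th2}}

\begin{proof}[Proof of Theorem \ref{Th1}]
(a) The set $\cM$ consists of the lifts of those $u\ne0$ for which $\J'(u)u=0$. If $\kappa(V)<1$, then $\tU=\{0\}$, so $\inf_\cM\E=c>0$. Also $L^{-1}\ge1$, and Lemma \ref{crit} provides a ground state.

Let $\kappa(V)\ge1$. In a fixed plane spanned by a vector of $\tU$ and a vector of $\U^+$ there are unit vectors $z$ with $\eta=\la Lz,z\ra$ positive and arbitrarily small. By \eqref{lower} and \eqref{small}, $t\mapsto\J(tz)$ has a positive maximum on $(0,\infty)$, and the maximum point lifts to $\cM$. Its energy is at most
$$\max_{t\ge0}\big(\tfrac12\eta t^2-C^{-1}\min\{t^p,t^q\}\big),$$
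which tends to $0$ with $\eta$. Since $h\ge0$, we get $\inf_\cM\E=0$. On the other hand, all nontrivial solutions have energy at least $c>0$.

(b) H\"older's inequality gives $\kappa(V)\le|V|_{3/2}/\Sc$. Let $E$ be the solution from \cite{MSz} recalled in Section 2, let $u=\mathbb PE\in\U$, and put $V=-|E|^4$. Then $|V|_{3/2}=\Sc$. As $\dv(|E|^4E)=0$, we have $\Pi u=E$ and $Q(u)=|E|_6^6=\|u\|^2$. Thus $\kappa(V)=1$.

(c) By Lemma \ref{approx}, $\kappa(V')\le\kappa(V)+\eta^2+C_\eta^2|V'-V|_{3/2}$, so $\{\kappa<1\}$ is open. For density it suffices to approximate a bounded $V$ with compact support. Take a grid of cubes of side $d\le1$, and shrink each cube about its centre by the factor $1-\eta$. Let $V'=V$ on the smaller cubes and $V'=0$ elsewhere. Then $|V'-V|_{3/2}\to0$ as $\eta\to0$, uniformly in $d$. Only finitely many of the smaller cubes meet the support of $V$, and their closures are disjoint. Given $u\in\U$, we can therefore choose $\vp\in C_0^\infty$ such that on each of them $-\nabla\vp$ equals the mean of $u$. Poincar\'e's inequality gives $\kappa(V')\le Cd^2|V|_\infty$, which is less than $1$ for small $d$.
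\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Let $u_0\in\cG_0$ and $u_y=u_0(\cdot-y)$. By \eqref{dipole},
$$\sum_{y\in\Z^3,\ 2n\le|y|\le4n}\ \int_{B_n}e^{-|x|}|\nabla u_y|^2\,dx\le C\int_{|x|>n}|\nabla u_0|^2\,dx\le Cn^{-3}.$$
So the term of some index $y_n$ is at most $Cn^{-6}$. Put $u_n=u_{y_n}$. Constant fields are locally gradients, so the Sobolev--Poincar\'e inequality gives, for each fixed $r$,
\begin{equation}\label{near}
\inf_{\vp\in C_0^\infty}\int_{B_r}a|u_n+\nabla\vp|^2\,dx=O(n^{-6}).
\end{equation}
Choose a ball $B$ on which $\curlop u_0\not\equiv0$. Then $\inf_\vp\int_B|u_0+\nabla\vp|^2>0$, and so $Q(u_n)\ge C^{-1}\operatorname{ess\,inf}_{y_n+B}a$. Our assumption now yields $n^6Q(u_n)\to\infty$.

Along a subsequence, $Q(u_n)^{-1/2}\Pi u_n\weakto w$ in $L^2_a$, and $\Pi w=w$. We show that $w=0$. By \eqref{near}, on every ball $w$ is an $L^2_a$-limit of smooth gradients. So there are $\vp_i\in C^\infty(\R^3)$ with $\int_{B_i}a|\nabla\vp_i-w|^2\to0$. For a large $R_0$, the function $a$ has a positive lower bound on each annulus $\{R_0<|x|<R\}$. After adding constants, $(\vp_i)$ converges in $H^1$ and in $L^6$ on each of these annuli. Let $\chi\in C_0^\infty$ equal $1$ on $B_{2R_0}$, and consider the test functions
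$$\chi\vp_i+(1-\chi)\,\chi(\cdot/R)\,k\tanh(\vp_i/k).$$
Let $i\to\infty$, then $R\to\infty$, then $k\to\infty$. Since $|\nabla(\chi(\cdot/R))|_a^2\le CR^{-1}|a|_{3/2}$, dominated convergence shows that their gradients tend to $w$ in $L^2_a$. Hence $w=\Pi w=0$.

Let $(z_i)$ be an orthonormal basis of $\U$ with $Kz_i=\mu_iz_i$. We have proved that $\la Ku_n,z_i\ra=(\Pi u_n,z_i)_a=o(Q(u_n)^{1/2})$ for each $i$. Only finitely many $\mu_i$ exceed $1$, so for large $n$
$$\la L^{-1}u_n,u_n\ra-\|u_n\|^2=\sum_i\frac{\mu_i}{1-\mu_i}\la u_n,z_i\ra^2\ge Q(u_n)-C\sum_{\mu_i>1}\la Ku_n,z_i\ra^2>0.$$
By Lemma \ref{crit}, $c>0$ is a critical value. Since $\cN$ contains all nonzero critical points, we have a least energy solution.
\end{proof}

\section{Proof of Theorem \ref{Th3}}

We tune $V$ so that it repels magnetic dipoles. We then concentrate the nonlinearity on a sparse periodic array of rings, which forces solutions of low energy to carry a nonzero dipole moment. The array has a large period $\ell$, and the preceding sections apply to any period. At the end one replaces $E(x)$, $V(x)$, $F(x,\cdot)$ by $E(\ell x)$, $\ell^2V(\ell x)$, $\ell^2F(\ell x,\cdot)$. This restores the period $1$, preserves the spectrum of $K$ and divides all energies by $\ell$.

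\medskip\noindent\textbf{The potential.}
Let $a=\lambda a_1$. The projection $\Pi$ does not depend on $\lambda$, and the compact operator $TT^*$ is proportional to $\lambda$. For $b\in\R^3\setminus\{0\}$, the field $\zeta_b(x)=\frac12b\times x$ lies in $L^2_a$. As $a$ is radial, $\dv(a\zeta_b)=0$. Hence $\Pi\zeta_b=\zeta_b$ and $T^*\zeta_b=G*(a\zeta_b)\ne0$. So $\zeta_b$ has a nonzero component in the eigenspace of some positive eigenvalue of $TT^*$.

Fix $\lambda$ so that this eigenvalue is slightly larger than $1$. Then $V=-a$ is nonresonant and $((1-TT^*)^{-1}\zeta_b,\zeta_b)_a<0$. By rotation invariance there is $P>0$ such that
\begin{equation}\label{pol}
\big((1-TT^*)^{-1}\zeta_b,\zeta_b\big)_a=-P|b|^2\qquad\text{for all }b\in\R^3.
\end{equation}
We shall combine this with the identity $L^{-1}-1=T^*(1-TT^*)^{-1}T$. Since $\int a|x|^2<\infty$, a cutoff shows that $\Pi$ annihilates gradients of quadratic forms. Thus $\Pi$ maps every linear field with curl $b$ to $\zeta_b$.

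\medskip\noindent\textbf{The nonlinearity.}
Let $p=4$ and $\theta=\min\{\frac14,\frac{\sigma-6}8\}$, and take $q$ so large that $\theta\beta\ge18$. Put $H(t)=\int_0^t\psi$ and
$$\T=\{\tfrac14<x_1^2+x_2^2<1,\ |x_3|<1\},\qquad\tau(x)=\frac{(-x_2,x_1,0)}{(x_1^2+x_2^2)^{1/2}}.$$
For $n\ge3$ let $\ell=2^n$, $\Lambda_n=\ell\big(\Z^3+(\frac12,0,0)\big)$ and
$$F_n(x,E)=H(|E|/n)+\sum_{k\in\Lambda_n}\mathbf 1_\T(x-k)\,H(|\tau(x-k)\cdot E|).$$
Clearly (F2) holds, and $F_n$ is strictly convex in $E$, uniformly in $x$. The function $H(t)$ is convex in $t^4$, and $|v|^4\ge4s^3|u|^2u\cdot v-3s^4|u|^4$. Therefore
\begin{equation}\label{four}
F_n(x,v)\ge F_n(x,u)+s^3f_n(x,u)\cdot v-\frac{1+3s^4}4f_n(x,u)\cdot u\qquad\text{for }s\in\R.
\end{equation}
Taking $v=0$ and $s=0$ gives $f_n\cdot u\ge4F_n$. Taking $s=(f_n(x,u)\cdot v)/(f_n(x,u)\cdot u)$ gives
$$F_n(x,u)-F_n(x,v)\le\tfrac14(1-s^4)f_n(x,u)\cdot u\le\tfrac12(1-s^2)f_n(x,u)\cdot u.$$
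Equality throughout requires $s^2=1$ and $F_n(x,u)=F_n(x,v)$. So (F3) and (F4) hold, also in the strict form of \cite{Med}. For $k\in\Lambda_n$, the function $F_n(\cdot+k,\cdot)$ satisfies \eqref{H} with $\gamma=1/n$ and $C_0$ independent of $n$.

We write $\Psi_n,\J_n$ for the functionals of $(V,F_n)$, and $\Psi_{0,n},\J_{0,n},c_{0,n}$ for the objects associated with $(0,F_n)$. The Hessian of $H(|E|)$ is at most $C\psi(|E|)/|E|$, and $(\psi(t)/t)^{3/2}\le\Phi(t)$. By H\"older's inequality,
$$\Psi_n(u+z)\le\Psi_n(u)+\Psi_n'(u)z+C\|z\|^2$$
on bounded sets, uniformly in $n$. Let $\Theta$ be convex and differentiable on $\U$, with $0\le\Theta\le\Psi_n$. Then $(\Theta'(u)-\Psi_n'(u))z\le\Psi_n(u)-\Theta(u)+C\|z\|^2$, and hence, on bounded sets,
\begin{equation}\label{sub}
\|\nabla\Psi_n(u)-\nabla\Theta(u)\|^2\le C\big(\Psi_n(u)-\Theta(u)\big).
\end{equation}
The same holds for $\Psi_{0,n}$.

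\medskip\noindent\textbf{A single ring.}
For $z\in\U$ let $\bar z$ be the mean of $\tau\cdot z$ over the circles around the $x_3$-axis. By Jensen's inequality and integration along these circles,
$$\Psi_*(z):=\inf_{\vp\in C_0^\infty}\int_\T H(|\tau\cdot(z+\nabla\vp)|)=\int_\T H(|\bar z|).$$
Let $\J_*=\frac12\|\cdot\|^2-\Psi_*$ and $c_*=\inf_{z\ne0}\sup_{t\ge0}\J_*(tz)\in(0,\infty)$. For $k\in\Lambda_n$ we have $\Psi_n(z)\ge\Psi_{0,n}(z)\ge\Psi_*(z(\cdot+k))$. In particular $c_{0,n}\le c_*$.

Let $\cG_*$ be the set of critical points of $\J_*$ at the level $c_*$. Each $u_*\in\cG_*$ satisfies $\|u_*\|^2\le4c_*$ and
$$u_*=G*j_*,\qquad j_*=\mathbf 1_\T\,\psi(|\bar u_*|)\operatorname{sgn}(\bar u_*)\,\tau.$$
Convolution with $G$ is compact from $L^{4/3}(\T)$ to $\D$, so $\cG_*$ is compact. We claim that
\begin{equation}\label{m}
m:=\frac12\int x\times j_*\,dx\ne0.
\end{equation}
It suffices to show that $\tau\cdot j_*$ does not change sign. Suppose it does, and put $z=G*(|j_*|\tau)\in\U$. The mean of the kernel $G(x-x')\,\tau(x)\cdot\tau(x')$ over rotations of $x'$ about the axis is positive, because $G(x-x')$ increases with the cosine $\tau(x)\cdot\tau(x')$. Hence $\|z\|>\|u_*\|$. The inequality of Lemma \ref{point} for $H$, at the base point $|\bar u_*|$, gives
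$$\J_*(tz)\le c_*-\tfrac12t^2(\|z\|^2-\|u_*\|^2)\qquad\text{for }t\ge0.$$
As $\J_*(0)=0$, this implies $\sup_t\J_*(tz)<c_*$, a contradiction.

\begin{Lem}\label{conc}
Let $u_n\ne0$ be critical points of $\J_n$ with $\J_n(u_n)\le c_*$, for infinitely many $n$. Along a subsequence there are $y_n\in\Lambda_n$ and $u_*\in\cG_*$ such that $u_n(\cdot+y_n)\to u_*$ in $\U$ and $\Psi_n(u_n)\to\Psi_*(u_*)$. The same holds with $V$ replaced by $0$.
\end{Lem}
\begin{proof}
Let $E_n$ be a lift of $u_n$ and $j_n=f_n(x,E_n)$. Then $|E_n|_a\le\|u_n\|$ and
$$|j_n|_{6/5}^{6/5}\le C\int j_n\cdot E_n\le C\min\{4c_*,\|u_n\|^2\}.$$
Test the equation with the field $z+\nabla\vp$ of Lemma \ref{approx}. Since $(E_n,\Pi z)_a=\la Ku_n,z\ra$,
$$\Big|\la Lu_n,z\ra-\int j_n\cdot(z+\nabla\vp)\Big|\le\eta\|u_n\|\|z\|.$$
As $L$ is invertible, a small $\eta$ gives $\|u_n\|\le C|j_n|_{6/5}\le C\min\{1,\|u_n\|^{5/3}\}$. So we may assume $\|u_n\|\to\nu\in(0,\infty)$. Off the rings, $j_n=O(1/n)$ in $L^{6/5}$. Thus $j_n\weakto0$, and the same inequality shows that $u_n\weakto0$.

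Tile $\R^3$ by the cubes of side $\ell$ centred at the points of $\Lambda_n$. Number the centres $k_n^1,k_n^2,\dots$ in order of nonincreasing $\int|\nabla u_n|^2$ over the cube, so that this integral is at most $C/i$ on all cubes but the first $i$. We may assume $u_n(\cdot+k_n^i)\weakto u^i$ for each $i$, and then $\sum_i\|u^i\|^2\le\nu^2$. We claim that
\begin{equation}\label{prof}
\limsup_{n\to\infty}\Psi_n(tu_n)\le\sum_i\Psi_*(tu^i)\qquad\text{for }t\ge0.
\end{equation}
Use the field $tu_n+\sum_{i\le i_0}\nabla\vp_i(\cdot-k_n^i)$, where $\vp_i$ is almost optimal for $\Psi_*(tu^i)$. It tends to $0$ in $L^2_a$, and the term $H(|E|/n)$ contributes $O(n^{-6})$. On the first $i_0$ rings we pass to the limit by Rellich's theorem. By the Sobolev--Poincar\'e inequality on the cubes, the integral of $|u_n|^6$ over all other rings is at most $C(i_0^{-2}+\ell^{-3})$. This proves \eqref{prof}.

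Since $\J_n(tu_n)\le\J_n(u_n)\le c_*$, we get $\frac12t^2\nu^2-\sum_i\Psi_*(tu^i)\le c_*$ for all $t\ge0$. In particular $\Psi_*(u^i)>0$ for some $i$. For each such $i$ let $t_i$ maximize $\J_*(tu^i)$. Then $t_i^2\|u^i\|^2\ge2c_*$, so there is a smallest $t_i$, say $t_l$. As $t^{-4}\Psi_*(tu^i)$ is nondecreasing, $\Psi_*(tu^i)\le\frac14t^2\|u^i\|^2$ for $t\le t_i$. Therefore
$$c_*\ge\J_*(t_lu^l)+\tfrac14t_l^2(\nu^2-\|u^l\|^2),\qquad\text{while }\J_*(t_lu^l)\ge c_*.$$
Put $y_n=k_n^l$ and $u_*=u^l$. Then $u_n(\cdot+y_n)\to u_*$ strongly, all other $u^i$ vanish, and $\max_t\J_*(tu_*)=c_*$. By \eqref{prof}, $\Psi_n(u_n)\to\Psi_*(u_*)$. Now \eqref{sub} with $\Theta(z)=\Psi_*(z(\cdot+y_n))$ gives $u_*=\nabla\Psi_*(u_*)$. A critical point maximizes $\J_*$ on its ray, so $u_*\in\cG_*$.
\end{proof}

\begin{Lem}\label{repel}
For large $n$, every critical point $u\ne0$ of $\J_n$ satisfies $\J_n(u)>c_{0,n}$.
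\end{Lem}
\begin{proof}
Otherwise there are $u_n,y_n,u_*$ as in Lemma \ref{conc} with $\J_n(u_n)\le c_{0,n}$. We drop the index $n$ and put
$$v=\nabla\Psi_0(u),\qquad\delta=\|u-v\|,\qquad R=|y|\ge2^{n-1},\qquad N=R^{-3}+\delta.$$
By Lemma \ref{conc}, $\Psi(u)$, $\Psi_0(u)$ and $\Psi_*(u(\cdot+y))$ have the same limit. So $\delta\to0$ by \eqref{sub}. We apply Section 6, with all cubes centred at $y$, to $u$ and a lift of $u$ for $V=0$. This is allowed with $r_0=4$, since $e_1(4)\le\Psi_0(u)-\Psi_*(u(\cdot+y))\to0$. Choose $\rho\in[R^\theta,2R^\theta)$. Then
$$\rho^{-\beta}+\delta^6\le2N^6,\qquad\|v^2\|\le CN^5,\qquad D\le C\rho^2,\qquad DR^{-3}=R^{-3}+o(N).$$

\emph{Step 1. The field $v^1$ in $L^2_a$.} Let $\chi_0\in C_0^\infty(B_{1/2})$ equal $1$ on $B_{1/4}$, and put
$$w=\nabla\big(\chi_0(x/R)\,v^1(0)\cdot x\big),\qquad\hat v=v^1-w.$$
By Lemma \ref{split}, $|w|\le CDR^{-2}$ and
\begin{equation}\label{vhat}
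\begin{gathered}
|\hat v(x)|\le CDR^{-3}|x|\quad\text{outside }B(y,R/2),\\
\int_{B(y,R/2)}a|\hat v|^2\le CR^{-\sigma}(\rho^2+D^2)=o(R^{-6}).
\end{gathered}
\end{equation}
Here we used $|v^1|_6\le C$ on $B(y,8\rho)$. Also $|\nabla\hat v|\le CN$ on $B_{R/4}$. Hence $\hat v/N$ is precompact in $L^2_a$. So is $(u-w)/N$, because $(u-v^1)/N$ is bounded in $\D$.

\emph{Step 2. Splitting of $\Psi$.} We show that
\begin{equation}\label{Delta}
0\le\Psi(u)-\Psi_0(u)-\tfrac12Q(u)=o(N^2).
\end{equation}
Pass to a subsequence along which $(u-w)/N$ converges in $L^2_a$. Given $\eta>0$, there is then a fixed $\vp\in C_0^\infty$ with $|u-w+N\nabla\vp|_a^2\le Q(u)+\eta N^2$ for large $n$. Consider the competitor
$$\tilde E=u-w+N\nabla\vp+\nabla\xi_\rho\in u+\W.$$
By Lemma \ref{decay}, $|\nabla\xi_\rho|_a^2\le CR^{-\sigma}n^2\rho^3=o(R^{-6})$. As $Q(u)=O(N^2)$, we get $|\tilde E|_a^2\le Q(u)+(\eta+o(1))N^2$. The fields $w$ and $\nabla\vp$ are supported in $B_{R/2}$, where $\xi_\rho=0$. Therefore
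\begin{align*}
\int F(x,\tilde E)&\le\int F(x,u+\nabla\xi_\rho)+C\big(e_2(\rho)+R^3(DR^{-2})^q+N^6|\nabla\vp|_6^6\big)\\
&\le\Psi_0(u)+o(N^2),
\end{align*}
since $DR^{-2}\le CR^{-3/2}$ and $q>6$. Together with \eqref{lower} this proves \eqref{Delta}.

Put $z=Lu-v=\nabla\Psi(u)-\nabla(\Psi_0+\frac12Q)(u)$. By \eqref{sub} and \eqref{Delta}, $\|z\|=o(N)$. Now
\begin{equation}\label{uv}
u-v=(L^{-1}-1)v+L^{-1}z,
\end{equation}
and $|Tv|_a\le|\hat v|_a+C\|v^2\|\le CR^{-3}+o(N)$. Thus $\delta\le CR^{-3}+o(N)$, which means $N\le CR^{-3}$.

\emph{Step 3. The dipole field.} We now have $\rho^2\delta^5\to0$. Since $v(\cdot+y)\to u_*$, we also have $j(\cdot+y)\weakto j_*$ in $L^{6/5}$. By \eqref{moment} and the evenness of $\chi$, the first moments of $j^1$ about $y$ converge to those of $j_*$. The latter form an antisymmetric matrix because $\dv j_*=0$, so the dipole term of $G*j_*$ is $m\times x/(4\pi|x|^3)$.

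We may assume $y/R\to\hat y$. Expanding $\nabla G$ gives $\nabla v^1$ on bounded sets in terms of the first moments, with an error $O(\rho R^{-4})$. It follows that $R^3\hat v$ converges locally uniformly to a linear field with curl
$$b=\frac{3(m\cdot\hat y)\hat y-m}{4\pi}.$$
By \eqref{m}, $b\ne0$. By \eqref{vhat} the convergence holds in $L^2_a$. Hence $R^3Tv\to\zeta_b$, and \eqref{pol} gives
\begin{equation}\label{neg}
\la(L^{-1}-1)v,v\ra=-\big(P|b|^2+o(1)\big)R^{-6}.
\end{equation}

\emph{Step 4. Comparison of energies.} Let $A=\la v,u\ra$ and $B=\|v\|^2$. Both tend to $\|u_*\|^2>0$, and $A-B=o(R^{-3})$ by \eqref{uv} and \eqref{neg}. Integrating \eqref{four} with $s=tB/A$ yields
$$\Psi_0(tv)\ge\Psi_0(u)-\frac A4+\frac{t^4B^4}{4A^3}.$$
Consequently
$$c_0\le\max_{t\ge0}\J_0(tv)\le\frac A4+\frac{A^3}{4B^2}-\Psi_0(u)=A-\frac B2-\Psi_0(u)+O\big((A-B)^2\big).$$
By \eqref{Delta}, $\J(u)=\frac12\la Lu,u\ra-\Psi_0(u)+o(R^{-6})$. Subtracting, we find
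\begin{align*}
c_0-\J(u)&\le\la v,u\ra-\tfrac12\|v\|^2-\tfrac12\la Lu,u\ra+o(R^{-6})\\
&=\tfrac12\la(L^{-1}-1)v,v\ra-\tfrac12\la L^{-1}z,z\ra+o(R^{-6}).
\end{align*}
By \eqref{neg} and $\|z\|=o(R^{-3})$, this is negative for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
It remains to find critical points with energies tending to $c_{0,n}$. We look for them near distant translates of ground states, in the spirit of \cite{CZR}.

For $k\in\Lambda_n$ let $\Sigma_k=\{u_*(\cdot-k)/\|u_*\|:u_*\in\cG_*\}$, and let $\Sigma$ be the union of these compact sets. Fix $n$ so large that Lemma \ref{repel} holds, that distinct sets $\Sigma_k$ have distance at least $1$, and that $\dist(u_0/\|u_0\|,\Sigma)<\frac18$ for all $u_0\in\cG_0$. The last property follows from Lemma \ref{conc} with $V=0$. We again drop the index $n$.

By Lemma \ref{repel}, only the second alternative in Proposition \ref{comp}(b) can occur. So $c=c_0$, and minimizing sequences in $\cN$ tend weakly to $0$. Their components in $\tU$ therefore tend to $0$. Hence there is $\eta>0$ such that, for unit vectors $v\in\U^+$,
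\begin{equation}\label{trap}
M(v)<c_0+\eta\quad\Longrightarrow\quad\dist(v,\Sigma)<\tfrac14.
\end{equation}
Put
$$\mathcal O_k=\{v\in\U^+:\|v\|=1,\ \dist(v,\Sigma_k)<\tfrac12\},\qquad d_k=\inf_{\mathcal O_k}M.$$
For large $|k|$, the set $\mathcal O_k$ contains the normalized projection onto $\U^+$ of a distant translate of a fixed $u_0\in\cG_0$. So $d_k\to c_0$ as $|k|\to\infty$, by Proposition \ref{comp}(a).

Let $d_k<c_0+\eta$. Take a minimizing sequence $(v_i)\subset\mathcal O_k$ and points $u_i\in\cN\cap\A(v_i)$. By \eqref{trap}, $\dist(v_i,\Sigma_k)<\frac14$ for large $i$. The sequences $u_i$ and $g_i=\nabla\J(u_i)$ are bounded, and $\|u_i^+\|^2\ge2c$. Thus, for a small fixed $s>0$, the normalization of $u_i^+-sg_i$ lies in $\mathcal O_k$, and $M(u_i-sg_i)\ge d_k$. Proposition \ref{Neh}(c) gives $g_i\to0$. Since $\Sigma_k$ is a compact set of unit vectors, $(u_i)$ has a nonzero weak limit point $u$. By Lemmas \ref{weak} and \ref{repel}, $u$ is a critical point with
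$$c_0<\J(u)\le d_k.$$
So the infimum of the energies of nontrivial solutions equals $c_0$, and it is not attained. In particular there are infinitely many solutions.
\end{proof}

\end{document}
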